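# Critical Delays in Typical Dynamical Systems: A Generic Trichotomy and the Inverse Square Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorban showed that small persistent perturbations force the relaxation times of an arbitrary flow into the pattern of the Morse–Smale systems. He conjectured that the corresponding equivalence of slow relaxations holds for typical flows without perturbation, and he posed the problem of estimating the domains of delay. We prove the conjecture in every dimension. For a fixed trapping region it holds on an open dense set. We then treat planar systems with any finite number of parameters. For almost every such family, the pairs (initial state, parameter) with relaxation time greater than $T$ have measure $O(T^{-2}\ln^{14}T)$. With two or more parameters, four of the six relaxation times require the initial states to avoid a neighbourhood of the nilpotent equilibria. The exponent 2 is attained on an open set of families.

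**Math Subject Classifications:** 34C05, 34C23, 37C20, 37B25.

**Key Words:** Relaxation time, Critical delay, Limit set, Generic flow, Prevalence, Bifurcation.

## Introduction

How likely is a long transition process? The qualitative theory of critical delays [1, 2, 3] explains why relaxation times can be unbounded. It says much less about how often they are large.

Two examples show what may be expected. A motion of $\dot x=k+x^2$ passes the origin in a time of order $k^{-1/2}$. Delays longer than $T$ therefore occupy a parameter interval of length of order $T^{-2}$. For $\dot x=k+x^4$ the length is of order $T^{-4/3}$, so a general law can concern only typical families. In the plane several delays may also combine. A motion can turn many times near a vanished cycle and pass, on every turn, near saddles and vanished equilibria.

We use the relaxation times of [1]. Let $\omega(x,k)$ be the limit set of the motion with initial state $x\in X$ and parameter $k\in K$, and let $\omega(k)=\bigcup_x\omega(x,k)$. For an accuracy $\varepsilon>0$:

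- $\tau_1$ is the time of first entry into the $\varepsilon$-neighbourhood of $\omega(x,k)$;
- $\tau_2$ is the total time spent outside this neighbourhood;
- $\tau_3$ is the time of final entry into it.

The times $\eta_1,\eta_2,\eta_3$ are defined in the same way with $\omega(k)$. Both triples are nondecreasing in the index, and $\eta_i\le\tau_i$. A system has $\tau_i$- or $\eta_i$-*slow relaxations* if that time is unbounded for some $\varepsilon$.

The principal result of [1] (Theorems 4.5 and 4.6) concerns pseudo-orbits of one semiflow on a connected space, with errors tending to zero. For them $\eta_1,\eta_2$ are bounded, while $\tau_1,\tau_2,\tau_3,\eta_3$ are either all bounded or all unbounded. For true motions the equivalence of $\tau_1$-, $\tau_2$- and $\tau_3$-slow relaxations fails in general. Gorban proved it for rough two-dimensional systems and for Axiom A flows. After Theorem 3.6 of [1] he conjectured it for a residual set of $C^1$ flows. Our first result proves this.

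Call $X$ *admissible* for a flow if it is compact, connected and positively invariant, and the restricted semiflow has no non-wandering points on $\partial X$. Let $\Lambda$ be the closure of $\bigcup_{x\in X}\omega(x)$.

**Theorem 1.1.** *On any closed manifold there is a residual set of $C^1$ vector fields for which every admissible $X$ is of one of three types.*

- *(a) $\Lambda$ is a hyperbolic attracting equilibrium or cycle, and there are no slow relaxations.*
- *(b) $\Lambda$ is a homoclinic class other than a single cycle. There are $\tau_{1,2,3}$-slow relaxations and no $\eta_{1,2,3}$-slow relaxations.*
- *(c) $\Lambda$ is disconnected. There are $\tau_{1,2,3}$- and $\eta_3$-slow relaxations and no $\eta_{1,2}$-slow relaxations.*

*Moreover, fix a compact connected domain $X$ with smooth, possibly empty, boundary. Among the fields pointing strictly into $X$, an open dense set satisfies either (a) or has $\tau_{1,2,3}$-slow relaxations.*

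This is a short deduction from consequences of the connecting lemma of Bonatti and Crovisier [4]. Most of the paper concerns the problem which the conclusion of [1] singles out as the chief analytical one: the behaviour of the *domains of delay* $\{(x,k):\tau_i>T\}$ and $\{(x,k):\eta_i>T\}$ as $T\to\infty$.

Let $X$ be the closed unit disc, $K=[0,1]^m$, and let $v_k(x)$ be a family of vector fields of class $C^2$ in $(x,k)$. A pair $(x,k)$ is a *nilpotent equilibrium* if the field vanishes at $x$ and both eigenvalues there are zero. These are four scalar conditions.

**Theorem 4.1.** *There is a compactly supported probability measure $\mathbb P$ on the $C^\infty$ vector fields on $X$ with the following property. Let $v$ be any $C^2$ family. For almost every $w$ such that all the fields $v_k+w$ point strictly into $X$, the family $v_k+w$ satisfies, for every $\varepsilon>0$:*

1. *$\operatorname{mes}\{(x,k)\in X\times K:\eta_2>T\}=O(T^{-2}\ln^{14}T)$.*
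2. *$\operatorname{mes}\{(x,k)\in Z:\tau_3>T\}=O(T^{-2}\ln^{14}T)$ for every compact $Z\subset X\times K$ containing no nilpotent equilibrium.*
3. *If $m=1$, there are no nilpotent equilibria, so one may take $Z=X\times K$.*

Thus the estimates are prevalent, in the sense of [5], in every class $C^r$, $2\le r\le\infty$. Part 2 covers all six times. It restricts only the initial point, and the motion may afterwards pass near singularities of any kind.

Theorem 4.2 gives the lower bound $cT^{-2}$ at a saddle-node where the limit set jumps. For almost every family with such a bifurcation, all six domains of delay (inside any such $Z$ containing a neighbourhood of it) therefore satisfy

$$\lim_{T\to\infty}\frac{\ln\operatorname{mes}(\text{domain of delay})}{\ln T}=-2 .$$

In particular, on such $Z$ the mean relaxation time is finite and its variance is infinite, for all small $\varepsilon$.

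The earlier estimates known to me concern single hyperbolic systems or particular bifurcations. Exponential rates are given in [1] for one rough planar system and in [6] for basic sets. Singularities of relaxation times in a catalytic model are computed in [7]. The time $k^{-1/2}$ at a fold is classical [8], and recent extensions are in [9]. Generic one-parameter planar families were classified by Sotomayor [10]. The proof below uses no classification of bifurcations and no bound on the number of limit cycles. It borrows monotonicity in a parameter from Duff's rotated fields [11]. The use of infinitely many random coefficients for quantitative estimates follows Kaloshin and Hunt [12], and the moment computations are of Kac–Rice type.

The exponent has the following origin. A delay is bounded by an integral of a negative power of a small quantity, either the speed or the displacement per turn. Under random perturbation, the second moment of this integral diverges only logarithmically.

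## 1. Slow Relaxations of One Generic Flow

A *critical element* is an equilibrium or a cycle. Let $CR$ be the chain recurrent set. We use the following $C^1$-generic properties, due to Kupka and Smale, Crovisier [13], and Bonatti and Crovisier [4]. For their formulation for vector fields see [14, Lemma 3.12].

- (G1) All critical elements are hyperbolic.
- (G2) A chain class which is not a single critical element is a Hausdorff limit of cycles.
- (G3) A chain class containing a cycle is its homoclinic class.

We also use two results of [1]. If a semiflow has $\eta_2$-slow relaxations, it has a non-wandering point outside $\Lambda$ (Theorem 3.1). If $X$ is connected and $\Lambda$ is not, there are $\tau_{1,2,3}$- and $\eta_3$-slow relaxations (Theorem 3.3).

**Proof of Theorem 1.1.** The set $\Lambda$ is invariant, chain recurrent, and contained in $\operatorname{int}X$. Let $x\in X\cap CR$. Its motion reaches a point $x'\in\operatorname{int}X$. By (G2), critical elements accumulate at $x'$, and those which meet $X$ lie in $\Lambda$. Hence $x'\in\Lambda$, and so $x\in\Lambda$. Thus

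$$\Lambda=X\cap CR=\operatorname{int}X\cap CR .$$

This excludes $\eta_{1,2}$-slow relaxations. If $\Lambda$ is disconnected, we obtain (c).

Let $\Lambda$ be connected. It is open and closed in $CR$, and the chain classes of a flow are the components of $CR$ [15]. So $\Lambda$ is a chain class. An orbit contained in $X$ for all times has both limit sets in $\Lambda$, and therefore lies in $\Lambda$. Hence the images of $X$ under the flow decrease to $\Lambda$, and $\eta_3$ is bounded.

If $\Lambda$ is one critical element, it contains its own unstable manifold and is therefore attracting. Then $\tau_3=\eta_3$, and (a) holds.

Otherwise (G2) gives a cycle $P\subset\Lambda$, and by (G3) the set $\Lambda\ne P$ is its homoclinic class. The Birkhoff–Smale theorem gives another hyperbolic cycle $P'\subset\Lambda$ and a transverse connection from $P$ to $P'$. Points far back on this connection stay near $P$ for arbitrarily long times, although their limit set is $P'$. So $\tau_1$ is unbounded, and (b) holds.

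For the last assertion, perturb a generic field pointing into $X$. Case (a) persists, and so does the transverse connection in case (b). In case (c), split $\Lambda$ into two nonempty closed parts. Each contains a hyperbolic critical element. These elements persist and $CR$ is upper semicontinuous, so $\Lambda$ remains disconnected. The theorem is proved.

## 2. Random Perturbations of Planar Families

### 2.1 The Perturbation

Let $\psi$ be a smooth radial function, positive in the open unit disc and zero outside it. Put $G_j=2^{-j-3}\mathbb Z^2\cap 3X$ and

$$w(x)=q(x)+\sum_{j\ge1}\ \sum_{\chi\in G_j}2^{-j^2}\,(\psi\,\xi_{j,\chi})\bigl(2^j(x-\chi)\bigr).$$

Here $q$ is a polynomial field of degree at most 3, with independent coefficients uniform in $[-1,1]$. Each $\xi_{j,\chi}$ is an affine map of the plane whose six coefficients are uniform in the Euclidean unit ball. All these objects are independent. The series converges in $C^\infty$ uniformly in the coefficients, so its law $\mathbb P$ has compact support.

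Extend $v$ to a $C^2$ family on the plane. Write $u=v_k+w$, $u'$ for its Jacobian matrix, and $f_t$ for its flow. On $10X$ all these fields are bounded in $C^2$ by one constant. The sets to which we apply Fubini's theorem are analytic or coanalytic, hence measurable.

**Lemma 2.1.** *Almost surely, for every $\varrho>0$ there is $\sigma>0$ such that, for all $k$, connected subsets of $\{x\in X:|v_k+w|\le\sigma\}$ have diameter less than $\varrho$. If $m=1$, almost surely there are no nilpotent equilibria.*

**Proof.** If the first assertion fails, a Hausdorff limit gives a nontrivial continuum of zeros for some $k$. It meets $m+1$ distinct parallel lines, each defined by a rational value of one coordinate, at points $p_0,\dots,p_m$.

Take $2^{-j}$ less than half the distance between any two of these lines, and $\chi_i\in G_j$ within $2^{-j}/8$ of $p_i$. There are countably many such choices. Fix all coefficients except the constant terms of the $\xi_{j,\chi_i}$. The equations $u(p_i)=0$ express these $2m+2$ numbers as Lipschitz functions of $2m+1$ variables: $k$ and the positions of the points on their lines. This has probability zero.

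For $m=1$, a nilpotent equilibrium expresses the six affine coefficients of $q$ as Lipschitz functions of five variables. These are the point, the parameter, and a matrix in the two-dimensional nilpotent cone. The lemma is proved.

Fix $\varepsilon,\nu\in(0,1)$. Choose $\varrho<\varepsilon/2$ small, depending only on $v,\varepsilon,\nu$; the requirements appear in Lemma 3.4 and Subsection 4.1. Then fix any $\sigma>0$. Let $\mathcal U$ be the set of fields $u$ such that

- $\langle u(x),x\rangle\le-\sigma$ on $\partial X$;
- connected subsets of $\{x\in X:|u(x)|\le\sigma\}$ have diameter less than $\varrho$.

The positive constants $C,c$ may depend on these data, but not on $x,k,w,T$. The time $T$ is large, and

$$\lambda=T^{-4},\qquad\delta=\exp(-C_0\ln^2T),$$

where $C_0$ is chosen in Lemma 3.3. The parameter $k$ stays fixed until the end of Subsection 4.1.

### 2.2 Equilibria and Slow Arcs

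**Lemma 2.2.** *Let $V$ be a uniformly bounded random function from a bounded set $B\subset\mathbb R^d$ to $\mathbb R^d$. Suppose that, for some $\Theta\ge1$,*

$$\mathbb P(|V(t)|\le h)\le Ch^d,\qquad \mathbb P(|V(t)|\le h,\ |V(t')|\le h')\le\Theta\,(hh')^d|t-t'|^{-d}.$$

*Then for $0<\beta<1/2$*

$$\mathbb E\Bigl(\int_B\max(|V|,\beta)^{-d}\,dt\Bigr)^2\le C\Theta\ln^3(1/\beta).$$

**Proof.** Write the square as a double integral and divide the values of $|V|$ into dyadic ranges. For $|t-t'|>\beta$, the expected integrand is at most $C\Theta|t-t'|^{-d}\ln^2(1/\beta)$. For $|t-t'|\le\beta$, it is at most $C\beta^{-d}\ln(1/\beta)$. Integration gives the assertion.

The affine part of $q$ gives $u(x)$ a bounded density, and gives $(u(x),u(x'))$ a density at most $C|x-x'|^{-2}$. Hence

$$W=\int_{2X}\frac{dx}{\max(|u(x)|,\delta)^2}\qquad\text{satisfies}\qquad W\ge c,\quad \mathbb EW^2\le C\ln^3(1/\delta).\tag{1}$$

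Call $u$ *$\lambda$-hyperbolic* if, at every point of $X$ where $|u|\le\lambda$, both eigenvalues of $u'$ have real parts of modulus at least $\lambda$.

**Lemma 2.3.** *The field $u$ is $\lambda$-hyperbolic with probability at least $1-CT^{-2}$. If it is, and $u\in\mathcal U$, then $X$ contains at most $C\lambda^{-4}$ equilibria. Every point of $X$ with $|u|\le\delta$ then lies within $C\delta\lambda^{-2}$ of one of them.*

**Proof.** Take a $\lambda$-net in $X$ with at most $C\lambda^{-2}$ points. If $u$ is not $\lambda$-hyperbolic, then at some point of the net $|u|\le C\lambda$, and either $|\det u'|\le C\lambda$ or $|\operatorname{div}u|\le C\lambda$. At a given point $(u,u')$ has bounded density, so this has probability at most $C\lambda^2\lambda^{1/2}$. Summation gives $C\lambda^{1/2}=CT^{-2}$.

For a $\lambda$-hyperbolic field, $\|(u')^{-1}\|\le C\lambda^{-2}$ wherever $|u|\le\lambda$. By the inverse function theorem, $u$ is injective on a disc of radius $c\lambda^2$ about such a point. The image covers a disc of radius $c\lambda^4$ about the value at the centre. For $u\in\mathcal U$ these points are at distance at least $c$ from $\partial X$. The remaining assertions follow.

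A *Bendixson domain* is a closed Jordan domain bounded by a cycle, or by an orbit arc and a transversal segment. By the Poincaré–Bendixson theory it is positively or negatively invariant and contains an equilibrium. If its equilibria are isolated, their indices sum to 1.

**Lemma 2.4.** *Let an orbit arc in $X$ have speed at least $\delta$ and duration greater than $CW$. Then a subarc of it, together with a segment if necessary, bounds a Bendixson domain in its convex hull.*

**Proof.** Mark points $x_n$ on the arc at unit time intervals, at least one time unit from its ends. Surround each by the disc of radius $c|u(x_n)|$. Each disc contributes at least a fixed positive amount to $W$, so two of them intersect.

Let these be the discs about $x_n$ and $x_{n'}$, with $|u(x_{n'})|\le|u(x_n)|$. For small $c$, the field is almost constant within distance $10c|u(x_n)|$ of $x_n$. Hence, less than one time unit away from $x_{n'}$, the motion crosses the transversal segment through $x_n$ a second time. Two consecutive crossings give the domain. The lemma is proved.

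### 2.3 Flow Boxes

Fix $\chi\in G_j$. Write $\xi=\xi_{j,\chi}$, and let $u^0$ be the field obtained by setting $\xi=0$. The symbols $\mathbb P_\xi,\mathbb E_\xi$ refer to $\xi$ alone, with all other coefficients fixed. Call $\chi$ *regular* if $|u^0(\chi)|\ge M_02^{-j}$, where $M_0$ is a large constant depending only on $v$.

For regular $\chi$, take coordinates $(s,y)$ centred at $\chi$ and magnified by $2^j$, with the $s$-axis along $u^0(\chi)$. The law of $\xi$ is unchanged by the rotation. Let $b,a$ be the coefficients of $1,y$ in the second component of $\xi$. We allow them to range over $[-2,2]$. In the square $|s|,|y|\le3$ the orbits satisfy

$$\frac{dy}{ds}=\Phi(s,y)+\kappa\,(b+ay)\,\psi(s,y)\,\vartheta(s,y),\qquad\kappa=\frac{2^{-j^2}}{|u^0(\chi)|}.\tag{2}$$

The functions $\Phi$ and $\vartheta-1$ do not depend on $a,b$ and are $O(1/M_0)$ in $C^2$. Also $c\,2^{-j^2}\le\kappa\le1/M_0$.

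The *box* $Q$ is the region $|s|\le1$ between the orbits starting at $(-1,\pm2)$. It contains the support of the bump and does not depend on $\xi$. Let $H$ send the entry ordinate of an orbit to its exit ordinate. For large $M_0$, a crossing of $Q$ lasts at most one time unit and changes the ordinate by at most $1/16$. Moreover $1/2\le H'\le2$.

**Lemma 2.5.** *Everywhere $\partial_bH\ge0$. For distinct $y,y'\in[-\frac14,\frac14]$ and any $z,z'$,*

$$\partial_bH(y)\ge c\kappa,\qquad\mathbb P_\xi\bigl(|H(y)-z|\le h,\ |H(y')-z'|\le h\bigr)\le\frac{C\kappa^{-2}h^2}{|y-y'|}.$$

**Proof.** The variational equation gives

$$(\partial_bH,\partial_aH)=\kappa\int_{-1}^1\bigl(1,y(s)\bigr)\,J\psi\vartheta\,ds .$$

Here $J$ is the exponential of the integral, from $s$ to 1, of the $y$-derivative of the right side of (2). Put $\Psi(y)=\int\psi(s,y)\,ds$. As $M_0\to\infty$, the function $\kappa^{-1}(\partial_bH,\partial_aH)$ tends to $(\Psi,y\Psi)$ in $C^1$ with respect to $y$, uniformly in all other data. This proves the assertions about $\partial_bH$.

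It also shows that the derivative of the map

$$(b,a)\mapsto\kappa^{-1}\Bigl(H(y),\ \frac{H(y')-H(y)}{y'-y}\Bigr)$$

is uniformly close to a fixed bounded matrix with determinant $\Psi(y)\Psi(y')\ge c$. The map is therefore bi-Lipschitz on the square of values of $(b,a)$. The event in question requires its value to lie in a set of area $4\kappa^{-2}h^2/|y-y'|$. The lemma is proved.

If the orbit leaving $Q$ at ordinate $z$ returns, let $R(z)$ be its next entry ordinate. The partial function $R$ does not depend on $\xi$. It is strictly increasing: return arcs are disjoint chords of the disc complementary to $Q$ on the sphere, so their endpoints cannot be linked.

Fix an initial state $x$, and number the passages of its motion through $Q$ by $n=1,2,\dots$. The first may be incomplete. Let $y_n,z_n$ be the entry and exit ordinates, so that

$$y_n=R(z_{n-1}),\qquad z_n=H(y_n).$$

The sequence $z_n$ is monotone. By induction, $z_n$ and $y_n$ are nondecreasing in $b$ wherever they are defined.

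A passage is *central* if $|y_n|\le1/4$. Its *step*, for $n\ge2$, is $d_n=z_n-z_{n-1}$.

Finally, choose a constant $j_0$ with $2^{-j_0}$ much smaller than $\sigma$. Then every moment at which the speed exceeds $\sigma$ belongs to a first or central passage through a regular box of level $j_0$. We call these boxes *principal*. Their number is bounded, and $\kappa\ge c$ for each of them.

## 3. Three Mechanisms of Delay

### 3.1 Turns near a Vanished Cycle

For a principal box $Q$, let $N_Q$ be the number of central passages with $|d_n|\ge\delta$.

**Lemma 3.1.** $\mathbb E_\xi N_Q^2\le C\ln^3(1/\delta)$.

**Proof.** Consider first the steps with $h\le|d_n|<2h$. Divide the $(z,y)$-plane into strips $\alpha h\le z+y<(\alpha+1)h$, $\alpha\in\mathbb Z$. At most $C/h$ strips meet the part of the graph of $R$ where $|y|\le1/4$. In each of them choose a point $(z^\alpha,y^\alpha)$ of that part. This choice does not depend on $\xi$.

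By monotonicity, the points $(z_{n-1},y_n)$ of the steps under consideration lie in different strips. If such a point lies in strip $\alpha$, then $|z_{n-1}-z^\alpha|+|y_n-y^\alpha|<h$. Hence the event

$$\mathcal A_\alpha=\{|H(y^\alpha)-z^\alpha|\le4h\}$$

occurs. The number of these steps is thus at most $\sum_\alpha\mathbf 1_{\mathcal A_\alpha}$.

If both $\mathcal A_\alpha$ and $\mathcal A_{\alpha'}$ occur, then $|z^\alpha-z^{\alpha'}|\le2|y^\alpha-y^{\alpha'}|+8h$. Consequently

$$3|y^\alpha-y^{\alpha'}|\ge(|\alpha-\alpha'|-9)h .$$

We use the second estimate of Lemma 2.5 when $|\alpha-\alpha'|\ge10$, and the first otherwise. This gives

$$\mathbb P_\xi(\mathcal A_\alpha\cap\mathcal A_{\alpha'})\le\frac{Ch}{1+|\alpha-\alpha'|}.$$

The second moment of the number of these steps is therefore at most $C\ln(2+1/h)$. Minkowski's inequality over the $O(\ln(1/\delta))$ dyadic values of $h$ proves the lemma.

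Smaller steps do occur when the motion converges to a cycle. The next lemma shows that they are unlikely before the transition is over.

**Lemma 3.2.** *For a principal box, the following event has probability at most $C\delta\lambda^{-4}$: the field $u\in\mathcal U$ is $\lambda$-hyperbolic, and some central passage with $|d_n|<\delta$ begins before the time $\tau_3$.*

**Proof.** Fix all coefficients except $b$. By symmetry it suffices to treat nondecreasing sequences $z_n$. Let $b_1<\dots<b_I$ be values for which the event occurs, separated by more than $C_1\delta$, with $C_1$ a large constant. It is enough to show that $I\le C\lambda^{-4}$.

For $b=b_i$, take the passage $n$ in question and put $z^{(i)}=z_{n-1}$. By Lemma 2.5 there is $\beta_i\in[b_i-C\delta,b_i]$ such that $H(y_n)=z^{(i)}$ when $b=\beta_i$. For this value the field has a cycle $\Gamma_i$, which crosses $Q$ once and exits at $z^{(i)}$. The separation ensures that $\beta_i\le b_i<\beta_{i+1}$.

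Let $\Delta_i$ be the component of the complement of $\Gamma_i$ containing the bottom of $Q$. By uniqueness outside $Q$ and comparison in (2), $\overline{\Delta}_i$ is positively invariant for $b\le\beta_i$. Similarly, the complement of $\Delta_i$ is positively invariant for $b\ge\beta_i$.

Since $z_1(b_i)\le z_1(b_{i+1})\le z^{(i+1)}$, the motion for $b_i$ stays in $\overline\Delta_{i+1}$ after its first exit. In particular $z^{(i)}\le z^{(i+1)}$, and equality is impossible because $\beta_i<\beta_{i+1}$. Monotonicity of $R$ and comparison in (2) now show that the cycles are disjoint and the domains $\Delta_i$ increase. After its exit at $z^{(i)}$, the motion for $b_i$ is confined to

$$A_i=\overline\Delta_{i+1}\setminus\Delta_i .$$

The equilibria do not depend on $b$. At most $C\lambda^{-4}$ of the sets $A_i$ contain an equilibrium of $X$, and at most one is unbounded.

Take any other index $i$. By the Poincaré–Bendixson theorem, $\omega(x)$ is a cycle in $A_i$. Its interior contains an equilibrium of $X$, which lies outside $A_i$. The cycle therefore separates the two components of the complement of $A_i$. So one of its sides $\Delta$ satisfies $\Delta_i\subset\Delta\subset\Delta_{i+1}$.

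For a domain $\Delta$ put $g_\Delta=\operatorname{dist}(\cdot,\Delta)-\operatorname{dist}(\cdot,\mathbb R^2\setminus\Delta)$, and write $g_i=g_{\Delta_i}$. Then $g_i\ge g_\Delta\ge g_{i+1}$ everywhere, and $g_i\ge0\ge g_{i+1}$ on $A_i$. Hence

$$\operatorname{dist}(\cdot,\omega(x))=|g_\Delta|\le g_i-g_{i+1}\quad\text{on }A_i .$$

The passage begins before $\tau_3$, so the left side is at least $\varepsilon$ somewhere in $A_i\cap X$. The functions $g_i$ are uniformly Lipschitz, so $\int_X(g_i-g_{i+1})\ge c\varepsilon^3$. They also decrease with $i$ and are uniformly bounded on $X$. Thus there are at most $C$ such indices. The lemma is proved.

### 3.2 Delay near a Saddle

**Lemma 3.3.** *If $C_0$ is large enough, the following event has probability at most $CT^{-2}$: the field $u\in\mathcal U$ is $\lambda$-hyperbolic, $\tau_3>T$, and $|u(f_tx)|\le\delta$ for some $t\le T$.*

**Proof.** Discard the event $|u(x)|\le\lambda$, which has probability at most $C\lambda^2$. By Lemma 2.3, the motion comes within $C\delta\lambda^{-2}$ of an equilibrium $p$.

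Near $p$, put $\zeta=(\cdot)-p$ and use an adapted norm with $c|\zeta|\le\|\zeta\|\le C\lambda^{-1}|\zeta|$. For a sink or source, take the complex triangular form of $u'(p)$ and rescale its off-diagonal entry to be at most $\lambda/2$. For a saddle, take the maximum of the moduli of the eigencoordinates $\zeta_+,\zeta_-$. In the ball $B=\{\|\zeta\|\le\lambda^3\}$, the nonlinear part of $u$ has Lipschitz constant $O(\lambda^2)$. The point $x$ lies outside $B$.

For a source, $B$ cannot be entered. For a sink it cannot be left, which would give $\tau_3\le T$. So $p$ is a saddle.

Its local stable manifold is a graph $\zeta_+=\phi(\zeta_-)$ with $|\phi'|\le1/2$. Along motions in $B$, the quantity $|\zeta_+-\phi(\zeta_-)|$ does not decrease. So the motion entered $B$ within distance $C\delta\lambda^{-3}$ of an endpoint $x^*$ of this graph. There $|u(x^*)|\ge c\lambda^5$.

Take $j$ with $2^{-j}\asymp\lambda^7$, and $\chi\in G_j$ within $2^{-j}/8$ of $x^*$. This centre is regular, and its box $Q$ does not contain $x$.

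After leaving $Q$, the motion of $x^*$ never returns to it. Indeed, it keeps almost the same direction for a time $c$. During that time $|\zeta_-|$ decreases by at least $c\lambda^4$, and it keeps decreasing afterwards. On $Q$ this coordinate varies by only $O(\lambda^6)$.

Let $S_Q$ be the set of exit ordinates whose motions never return to $Q$ and converge to a hyperbolic saddle in $X$. This set does not depend on $\xi$. Each stable separatrix contributes at most one point, so $S_Q$ has at most $C\lambda^{-4}$ elements whenever the event is possible.

Each complete passage lasts at least $c\lambda^7$. We have therefore found a regular box $Q$ of level $j$, a point $z^*\in S_Q$, and a central passage numbered $n\le CT\lambda^{-7}$, such that

$$|z_n-z^*|\le C\delta\lambda^{-10}.$$

Fix $Q,n,z^*$ and all coefficients except $b$. If this inequality and centrality hold for two values $b<b'$, then $y_n(b')\ge y_n(b)$. Lemma 2.5 gives $z_n(b')-z_n(b)\ge c\kappa(b'-b)$. So these values of $b$ have measure at most $C\delta\lambda^{-10}\kappa^{-1}$.

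The number of choices of $Q,n,z^*$ is polynomial in $T$, and $\kappa^{-1}\le C2^{j^2}$. The total probability is at most $\delta\exp(C\ln^2T)$, with $C$ independent of $C_0$. The lemma is proved.

### 3.3 Departure from a Weak Focus

**Lemma 3.4.** *Let $\varrho$ be small enough in terms of $v,\varepsilon,\nu$. Consider the points $x\in X$ for which there is an equilibrium $p\in X$ such that*

- *$4\det u'(p)-(\operatorname{div}u(p))^2\ge\nu/2$;*
- *the motion of $x$ stays within $\varrho$ of $p$ during $[0,T/2]$;*
- *it later leaves the $\varepsilon/3$-neighbourhood of $p$.*

*The expected area of this set is at most $CT^{-2}\ln^4T$.*

**Proof.** Fix $u-q$. Write $x=p+\zeta$ and $q=\tilde q(\cdot-p)-(u-q)(p)$, where $\tilde q$ has no constant term. The map $(p,\tilde q,\zeta)\mapsto(q,x)$ is Lipschitz on bounded sets and acts between spaces of the same dimension. So it suffices to estimate Lebesgue measure in the variables $(p,\tilde q,\zeta)$.

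Fix $p$, $\zeta$, and all coordinates of $\tilde q$ except the coefficients $b,a$ of the radial fields $\zeta$ and $|\zeta|^2\zeta$. These two range over a fixed square. They affect neither the discriminant condition nor the angular velocity $\Omega$.

For small $\varrho$ we have $|\Omega|\ge c$ within distance $C\varrho$ of $p$, and we may assume $\Omega>0$. Let $\ell$ be the logarithm of the distance to $p$, and $\varphi$ the polar angle. Then

$$\frac{d\ell}{d\varphi}=\frac{F(\ell,\varphi)+b+ae^{2\ell}}{\Omega(\ell,\varphi)}.$$

The functions $F,\Omega$ are bounded, and their first two $\ell$-derivatives are $O(e^\ell)$.

Let $D(\ell)$ be the increment of $\ell$ over one turn, starting on the ray through $x$. For $\ell\le\ln\varrho$ we have $|D|\le C$ and $|D'|\le1/2$. Also

$$\partial_bD=\int\frac J\Omega\,d\varphi\asymp1,\qquad\partial_aD=\int e^{2\ell(\varphi)}\frac J\Omega\,d\varphi ,$$

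where $J$ is the factor from the variational equation. The logarithmic derivative of $J/\Omega$ with respect to the initial value $\ell$ is $O(e^\ell)$. So the ratio $r=\partial_aD/\partial_bD$ satisfies $r\asymp e^{2\ell}$ and $r'/r=2+O(e^\ell)$.

For $\ell<\ell'\le\ell+1$, the map $(b,a)\mapsto(D(\ell),D(\ell'))$ therefore has Jacobian at least $ce^{2\ell}(\ell'-\ell)$. It is also injective. Indeed, level sets of the first component are connected graphs over the $a$-axis, and the second component is strictly monotone along them. So Lemma 2.2 applies to $D$ on each unit interval, with $\Theta=Ce^{-2\ell}$. Summing over these intervals by Minkowski's inequality, we get

$$Y=\int_{\ln|\zeta|}^{\ln\varrho}\frac{d\ell}{\max(|D|,T^{-2})},\qquad\iint Y^2\,da\,db\le C|\zeta|^{-2}\ln^3T .$$

If the motion leaves the $\varepsilon/3$-neighbourhood, then $D>0$ on the whole interval of integration. Otherwise the monotone return map would keep it within $C\varrho$ of $p$. The minimum of $D$ on this interval increases with $b$ at a rate at least $c$. So it belongs to $(0,T^{-2})$ only on a set of measure at most $CT^{-2}$.

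Outside that set, every turn inside the interval contributes at least $2/3$ to $Y$, since $|D'|\le1/2$. The motion makes at least $cT$ such turns, so $Y\ge cT$. By Chebyshev's inequality, the relevant pairs $(a,b)$ have measure at most

$$CT^{-2}+C\min\bigl(1,\ T^{-2}|\zeta|^{-2}\ln^3T\bigr).$$

Integration over $\zeta$ proves the lemma.

## 4. Measure of the Domains of Delay

### 4.1 The Upper Estimate

**Proof of Theorem 4.1.** Fix $x$, and put $N=1+\sum N_Q$, the sum being over the principal boxes. On such a box $|u|\asymp|u^0|$. So varying its coefficient $\xi$ changes $W$ by at most a constant factor. Conditioning on the other coefficients and using Lemma 3.1 and (1), we obtain

$$\mathbb E(NW)^2\le C\ln^6(1/\delta)\le C\ln^{12}T .$$

Let $c_0$ be a small constant. Discard the event $NW>c_0T$, the failure of $\lambda$-hyperbolicity, and the events of Lemmas 3.2 and 3.3. Their total probability is at most $CT^{-2}\ln^{12}T$. Suppose that $u\in\mathcal U$ and none of them occurs.

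At most $CN$ first or central passages through principal boxes begin before $\tau_3$. Each lasts at most one time unit. Removing them from $[0,\tau_3]$ leaves at most $CN$ arcs on which the speed is at most $\sigma$. Call these arcs *slow*. Each has diameter less than $\varrho$.

*The time $\eta_2$.* All moments counted by $\eta_2$ lie in $[0,\tau_3]$. Suppose a slow arc contains such a moment. Its convex hull is then at distance at least $\varepsilon/2$ from the equilibria of $X$. By Lemma 2.3 its speed exceeds $\delta$, and by Lemma 2.4 it lasts at most $CW$. Thus $\eta_2\le CNW<T$. We have shown that

$$\mathbb E\bigl[\mathbf 1_{\mathcal U}(u)\operatorname{area}\{x:\eta_2>T\}\bigr]\le CT^{-2}\ln^{12}T.\tag{3}$$

*The time $\tau_3$.* Suppose that $\tau_3>T$ and

$$|u(x)|+|\operatorname{div}u(x)|+|\det u'(x)|\ge\nu.\tag{4}$$

Since the event of Lemma 3.3 was discarded, the speed exceeds $\delta$ on $[0,T]$. As $NW\le c_0T$, some slow arc spends longer than $CW$ in $[T/2,T]$. Lemma 2.4 gives a Bendixson domain $\Delta$ of diameter less than $\varrho$, whose boundary arc is traversed during $[T/2,T]$.

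If $\Delta$ were positively invariant, we would have $\tau_3\le T$. So it is negatively invariant and contains the motion during $[0,T/2]$. It also contains an equilibrium $p$. For $\varrho$ small in terms of $v$ and $\nu$, this gives $|u(x)|\le\nu/4$, and two cases remain.

1. Let $|\operatorname{div}u(x)|\ge\nu/10$. Then the divergence has constant sign and modulus at least $\nu/20$ on $\Delta$. The sign is positive, since the backward flow maps $\Delta$ into itself. So the Jacobian of $f_{T/2}$ at $x$ is at least $e^{\nu T/40}$. As $f_{T/2}$ maps $X$ injectively into $X$, such points have area at most $\pi e^{-\nu T/40}$.

2. Let $|\operatorname{div}u(x)|<\nu/10$. By (4), throughout $\Delta$ we have $|\det u'|\ge\nu/4$ and $|\operatorname{div}u|\le\nu/5$. The determinant is positive, because the indices sum to 1. So $p$ satisfies the discriminant condition of Lemma 3.4. Since $\tau_3>0$, the motion leaves the $\varepsilon/3$-neighbourhood of $p$. Hence $x$ belongs to the set estimated in that lemma.

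Consequently

$$\mathbb E\bigl[\mathbf 1_{\mathcal U}(u)\operatorname{area}\{x:\tau_3>T\text{ and (4) holds}\}\bigr]\le CT^{-2}\ln^{12}T.\tag{5}$$

*Passage to almost every family.* Integrate (3) or (5) over $k$. Let $\mu(T,w)$ be the corresponding measure in $X\times K$, including the condition $v_k+w\in\mathcal U$. The series

$$\sum_{n\ge1}4^nn^{-14}\mu(2^n,w)$$

has finite expectation, so it converges almost surely. Since $\mu$ is nonincreasing in $T$, we get $\mu(T,w)=O(T^{-2}\ln^{14}T)$.

This holds simultaneously for all rational $\varepsilon,\nu,\sigma$. If all the fields $v_k+w$ point strictly inward, Lemma 2.1 provides $\sigma$ for which they all belong to $\mathcal U$. On a compact set $Z$ without nilpotent equilibria, (4) holds with some $\nu>0$. The relaxation times are monotone in $\varepsilon$, so parts 1 and 2 follow. Part 3 is contained in Lemma 2.1. The theorem is proved.

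### 4.2 The Lower Estimate

Call an interior point $(p,k_0)$ of $X\times K$ a *fold with a jump* if two conditions hold.

- It is a nondegenerate saddle-node with negative nonzero eigenvalue, unfolded transversally by $k$.
- For $k$ near $k_0$, on the side where the two equilibria have disappeared, $\omega(k)$ avoids a fixed neighbourhood of $p$.

**Theorem 4.2.** *Let a $C^2$ family pointing strictly into $X$ have a fold with a jump, and let $Z$ be a neighbourhood of that point. For all small $\varepsilon$ there is $c>0$ such that, for large $T$,*

$$\operatorname{mes}\{(x,k)\in Z:\eta_1>T\}\ge cT^{-2}.$$

*There is a nonempty $C^2$-open set of families with such a fold and with no nilpotent equilibria.*

**Proof.** After an affine change of coordinates and a rescaling of time, the field is $(F,G)$, with linear part $\operatorname{diag}(0,-1)$ at $p=0$. Take a small square $|s|,|y|\le\rho$ in which, for $k$ near $k_0$, the entries of the Jacobian matrix differ from these by at most $1/10$.

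The curve $G=0$ is a graph $y=\phi(s,k)$ with $|\phi_s|\le1/9$. Put $g=F(s,\phi,k)$. We may assume $g_{ss}>0$. Let $\gamma(k)=\min_sg$, attained at $s_k$. Then $\gamma(k_0)=0$, $d\gamma(k_0)\ne0$, and $g\le\gamma+C(s-s_k)^2$.

The velocity $(F,G)$ satisfies the variational equation. So the inequality $|G|\le F$ is preserved while the motion stays in the square. Where it holds, $|y-\phi|\le10F/9$, and hence $F\le2g$.

For $k$ near $k_0$, this inequality holds in a fixed small disc about $(-\rho/4,\phi(-\rho/4,k_0))$. If $\gamma>0$, motions from that disc go to the right with slope at most 1. They remain in the square for at least

$$\int_{-\rho/8}^{\rho/8}\frac{ds}{2\gamma+C(s-s_k)^2}\ge c\gamma^{-1/2}.$$

For small $\rho$ and $\varepsilon$, the square is more than $\varepsilon$ away from $\omega(k)$. The set $\{k:0<\gamma(k)<cT^{-2}\}$ has measure at least $c'T^{-2}$ near $k_0$, which gives the estimate.

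For the last assertion, consider

$$\dot s=(k_1-\tfrac12+s^2)(\tfrac12-s),\qquad\dot y=-3y .$$

This family points strictly into the unit disc and has negative divergence there. It has a nondegenerate fold at the origin for $k_1=1/2$. Just beyond the fold, its only equilibrium is a sink near $(1/2,0)$. All these properties persist under $C^2$-small perturbations of the family. Negative divergence excludes cycles and nilpotent equilibria, so beyond the fold $\omega(k)$ consists of the sink alone. The theorem is proved.

<center>* * *</center>

Several questions remain open. I have not removed the restriction on initial states near nilpotent equilibria for $\tau_{1,2,3}$ and $\eta_3$ when $m\ge2$, and I do not know whether it is needed. No attempt was made to optimize the power of the logarithm. Theorem 1.1 rests on the $C^1$ connecting lemma and says nothing about higher smoothness.

The proof of Theorem 4.1 is essentially planar, since it uses the monotonicity of return maps. The very long chaotic transients described in [16] suggest that the inverse square law fails in higher dimensions.
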